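\documentclass{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title[Two-dimensional laser cavity solitons]{Existence of Two-Dimensional Laser Cavity Solitons and Trap-Independent Switching Bounds in Vertical-Cavity Surface-Emitting Lasers with Frequency-Selective Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytical theory of fundamental laser cavity solitons in two transverse dimensions is presented for the class-B model of a vertical-cavity surface-emitting laser with frequency-selective feedback. The gain saturation is kept in full and no parameter is assumed small. For every linewidth enhancement factor $\alpha>2\sqrt2$, a connected branch of single-peaked solitons is proved to exist, both in the homogeneous laser and in every radially symmetric, monotone detuning trap. It starts at the spontaneous switch-on point and extends over the whole lasing band of the filter. Along it, the nonlinear frequency shift divided by the mean gain depletion lies between $(\alpha+\sqrt{\alpha^2-8})/4$ and $\alpha$, whatever the depth and width of the trap. This gives explicit upper and lower bounds on the range in which solitons coexist with a stable off state. Solitons in wide or shallow traps are shown to approach solitons of the homogeneous laser. Dynamical stability of the solitons is not addressed.
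\end{abstract}

\maketitle

\section{Introduction}

A broad-area vertical-cavity surface-emitting laser (VCSEL) with feedback from a narrow-band reflector can emit small bistable spots on a dark background \cite{tanguy08}. These laser cavity solitons (LCS) are of interest as optical memory elements and as examples of self-localization far from equilibrium \cite{review}. In real devices they sit in traps created by fluctuations of the cavity resonance \cite{disorder}.

Jimenez, Oppo and Ackemann \cite{source} measured how LCS switch on and off as the temperature is varied, and compared the data with simulations in one transverse dimension. They concluded that detuning rather than gain sets the thresholds, that the state appearing spontaneously in a trap turns into an LCS when the current is lowered, and that the trap hardly alters its shape. Their numerical evidence concerns particular one-dimensional traps. The extension to two dimensions was left for later work, and a subsequent review \cite{vector} discusses the mechanism qualitatively.

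For the homogeneous laser, branches of two-dimensional LCS and their stability have been computed numerically \cite{paulau08,paulau10,paulau11}. Closed-form solitons are known for a cubic nonlinearity in one dimension \cite{pereira,atai,firth}. Proofs in two dimensions are harder, because the stationary equation has complex coefficients and hence no variational principle or maximum principle. The closest rigorous results that we know need a small parameter: a small nonlinear exponent on a bounded or periodic domain \cite{cdw}, a small distance from a real equation \cite{cdp}, or a small amplitude \cite{dohnal}. None provides a soliton of finite amplitude at a given value of the linewidth enhancement factor. Global branches are well understood in the conservative case \cite{kirr}.

We will prove that fundamental LCS exist in the two-dimensional version of the model of \cite{source}, for a parameter range that includes the values used there. We will also show that they are connected to the switch-on point, and bound their coexistence range independently of the trap. The main new step is an inequality between the gradients of phase and amplitude, which takes over the role of positivity in the conservative problem. The remaining tools are established ones: the splitting into a filter equation and a complex nonlinear eigenvalue problem \cite{firth}, logarithmic derivatives as variables \cite{saarloos}, weighted Pohozaev identities \cite{shioji}, and continuation with a preserved shape property \cite{rabinowitz}.

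\section{Model setup}

The field $E$, carrier density $N$ and feedback field $F$ obey \cite{source,paulau09}
\begin{eqnarray}
\partial_\tau E = -(1+i\theta)E+(1-i\alpha)NE+F+i\nabla^2E, \nonumber\\
\partial_\tau N = \gamma\left[\mu-N(1+|E|^2)\right], \label{model}\\
\partial_\tau F = -\lambda F+\sigma\lambda E, \nonumber
\end{eqnarray}
on the whole transverse plane. Here $\mu$ is the gain, $\sigma$ the feedback strength, $\lambda$ the filter bandwidth and $\gamma$ the carrier decay rate. We assume $\alpha,\gamma,\lambda>0$, $0<\sigma<1$ and $1-\sigma<\mu<1$, so that lasing requires feedback. Numerical examples use the values of \cite{source}: $\alpha=5$, $\sigma=0.6$, $\lambda=0.0271$.

The detuning is $\theta=\theta_\infty+V(\mathbf{x})$, where the disorder $V$ is real, bounded and tends to zero at infinity. Let $\varepsilon\le0$ be the bottom of the spectrum of $H=-\nabla^2+V$. If $\varepsilon<0$, it is a simple eigenvalue with a positive normalized eigenfunction $\psi_0$. The natural control parameter is
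\begin{equation}
X=\theta_\infty+\alpha\mu+\varepsilon ,
\end{equation}
the detuning of the lowest transverse resonance of the non-lasing cavity from the filter.

A \emph{localized state} is a solution $E=A(\mathbf{x})e^{-i\omega\tau}$ with nonzero $A$ in the Sobolev space $H^2(\mathbb{R}^2)$, with $F=\sigma\lambda E/(\lambda-i\omega)$ and with $N=\mu-G$, where
\begin{equation}
G=\frac{\mu s}{1+s},\qquad s=|A|^2 .
\end{equation}
Substitution into (\ref{model}) gives
\begin{equation}
\nabla^2A+qA=0,\qquad q=(\alpha+i)G-V-\kappa . \label{nep}
\end{equation}
The eigenvalue $\kappa=\kappa_r+i\kappa_i$ is tied to the filter by
\begin{eqnarray}
\kappa_i=\mu-L(\omega),\qquad \eta:=\kappa_r+\varepsilon=X-D(\omega), \label{filter}\\
L(\omega)=1-\frac{\sigma\lambda^2}{\lambda^2+\omega^2},\qquad D(\omega)=\omega+\frac{\sigma\lambda\omega}{\lambda^2+\omega^2}.
\end{eqnarray}
We call $\eta$ the nonlinear frequency shift. Let $\langle\cdot\rangle$ denote the average with weight $s$. Multiplying (\ref{nep}) by $\bar A$ and integrating yields
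\begin{equation}
\kappa_i=\langle G\rangle,\qquad \alpha\kappa_i-\kappa_r=\frac{(A,HA)}{\|A\|_2^2}. \label{balance}
\end{equation}
Thus $\kappa_i$ is the mean gain depletion, and $n=L(\omega)=\langle N\rangle$ lies in $[1-\sigma,\mu)$. Eliminating $\omega$ gives $|D(\omega)|=W(n)$, with
\begin{equation}
W(n)=(\lambda+1-n)\sqrt{\frac{\sigma}{1-n}-1}. \label{W}
\end{equation}
The lasing band of the filter is $|\omega|<\omega_\mu$, where $L(\omega_\mu)=\mu$.

A \emph{radial trap} is a bounded nondecreasing function $V(r)$, $r=|\mathbf{x}|$, with $V(0)=V(0^+)$ and $V(\infty)=0$. This includes rectangular wells, truncated parabolic wells and the homogeneous case $V\equiv0$. A \emph{fundamental LCS} is a radial localized state with $A(0)>0$ that satisfies the sector condition
\begin{equation}
-\mathrm{Re}\,(\bar AA')\ge\sqrt2\,|\mathrm{Im}\,(\bar AA')|\qquad\mbox{for all } r. \label{sector}
\end{equation}
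Its intensity is nonincreasing in $r$. It has no zeros, since otherwise it would vanish on a half-line and hence everywhere. We may therefore write
\begin{equation}
w=-A'/A=u+iv ,
\end{equation}
where $u$ is the local decay rate and $-v$ is the phase gradient.

\section{Switching thresholds and thermal properties of LCS}

We begin with what can be said for arbitrary disorder. For $a>0$ define
\begin{equation}
\Omega_a(\mu)=\max_{1-\sigma\le n\le\mu}\left[W(n)+a(\mu-n)\right].
\end{equation}

\begin{theorem}\label{t1}
For any $V$ the following hold.

(a) The off state is linearly stable for $X>W(\mu)$ and unstable for $|X|<W(\mu)$.

(b) There is no localized state for $X\ge\Omega_\alpha(\mu)$.

(c) If $\varepsilon<0$, small localized states branch off at $X=W(\mu)$, and along them
\begin{equation}
X-W(\mu)=[\alpha-W'(\mu)]\,\kappa_i+O(\kappa_i^2).
\end{equation}
\end{theorem}

This theorem is elementary, and part (a) extends the known homogeneous calculation \cite{paulau08,paulau11}. In \cite{source}, Joule heating is modelled by $\theta_\infty=\theta_0-\zeta\mu$, with $\zeta=5.23$ and with $\theta_0$ set by the submount temperature. The switch-on current then solves
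\begin{equation}
\theta_0+\varepsilon=(\zeta-\alpha)\mu+W(\mu). \label{ramp}
\end{equation}
Disorder thus acts on the threshold exactly like a change of temperature. The gain enters the threshold detuning only through $W$, which is nearly flat for $0.6\le\mu\le0.8$ (Table~\ref{tab}).

By part (c), the bifurcation is subcritical if $W'(\mu)<\alpha$ and supercritical if $W'(\mu)>\alpha$, for every trap. In the example it is supercritical for $0.4<\mu\le0.406$ and subcritical for $0.407\le\mu\le0.97$. This is consistent with the continuous switch-on seen in \cite{source} at the highest temperature, where the threshold current is lowest.

Our main result concerns states of finite amplitude. For $\alpha>2\sqrt2$ put
\begin{equation}
\beta=\frac{\alpha+\sqrt{\alpha^2-8}}{2},\qquad\mbox{so that}\quad \beta+\frac2\beta=\alpha,\quad\beta>\sqrt2 .
\end{equation}

\begin{theorem}\label{t2}
Let $\alpha>2\sqrt2$ and let $V$ be any radial trap, possibly zero.

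(a) There is a compact connected set of triples $(A,\omega,X)$, with the uniform norm for $A$, that joins the switch-on point $(0,\omega_\mu,W(\mu))$ to $(0,-\omega_\mu,-W(\mu))$. All its other points are fundamental LCS. In particular, every frequency in the lasing band is attained by one.

(b) Every fundamental LCS satisfies
\begin{equation}
\frac\beta2\,\kappa_i<\eta<\alpha\kappa_i . \label{wedge}
\end{equation}
It also satisfies $0<v\le u/\beta$ for $r>0$, and $u^2\ge\beta(N-n)/2$ wherever $N>n$.

(c) For every $X$ with $W(\mu)<X\le\Omega_{\beta/2}(\mu)$, at least two fundamental LCS of different frequency coexist with the linearly stable off state.
\end{theorem}

Both constants in (\ref{wedge}) are close to optimal. The upper one is approached at the switch-on point of every nonzero trap. The lower one cannot be raised above $\alpha/2$ (Section~\ref{s:hom}). For $\alpha=5$ we have $\beta/2=2.28$, against $\alpha/2=2.5$.

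Let $X_{\rm off}$ be the supremum of the detunings at which a localized state exists. When $\Omega_{\beta/2}(\mu)>W(\mu)$, the two theorems give
\begin{equation}
\Omega_{\beta/2}(\mu)\le X_{\rm off}\le\Omega_\alpha(\mu) \label{window}
\end{equation}
for all radial traps at once. These bounds are easy to evaluate. We have $W(n)\le(\sigma+\lambda)\sqrt{(n-1+\sigma)/\sigma}$ for $n\le1-\lambda^2/\sigma$, and so in that range of $\mu$
\begin{equation}
\Omega_\alpha(\mu)\le\alpha(\mu-1+\sigma)+\frac{(\sigma+\lambda)^2}{4\alpha\sigma}. \label{up}
\end{equation}
In the example, the choice $n=0.43$ gives
\begin{equation}
\Omega_{\beta/2}(\mu)\ge0.1369+2.28\,(\mu-0.43),\qquad\mu\ge0.43. \label{low}
\end{equation}

\begin{table}[htb]
\caption{\label{tab}Switch-on detuning and bounds on $X_{\rm off}$ for every radial trap, evaluated from (\ref{W}), (\ref{low}) and (\ref{up}) with $\alpha=5$, $\sigma=0.6$, $\lambda=0.0271$.}
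\begin{center}
\begin{tabular}{cccc}
\hline
$\mu$ & $W(\mu)$ & lower bound & upper bound\\
\hline
0.5 & 0.236 & 0.296 & 0.533\\
0.6 & 0.302 & 0.524 & 1.033\\
0.7 & 0.327 & 0.752 & 1.533\\
0.8 & 0.321 & 0.980 & 2.033\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab} shows that the coexistence range widens with the gain, in line with the wider hysteresis loops measured at low temperature \cite{source}. As an illustration, take any radial trap whose switch-on under (\ref{ramp}) occurs at $\mu=0.6$, so that $X=0.440-0.23\mu$. Fundamental LCS then exist on a stable background for all $0.512\le\mu<0.6$, and no localized state exists for $\mu\le0.460$. The observed switch-off may occur before the end of the existence range if the LCS loses stability first.

The last result concerns the soliton shape. It covers traps that become shallow, and traps of fixed depth that become wide.

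\begin{theorem}\label{t3}
Let $\alpha>2\sqrt2$. Let $V_j$ be radial traps of uniformly bounded depth with $V_j(r)-V_j(0)\to0$ for every $r$. Let $A_j$ be fundamental LCS in these traps, all with the same $\mu$ and $\omega$. Then a subsequence converges, uniformly and in $L^2$, to a fundamental LCS of the homogeneous laser. The detuning of that laser is the limit of the detunings $\theta_j(0)$ at the trap centres.
\end{theorem}

\section{Theoretical analysis}

\subsection{Off state and small amplitudes}

We first prove Theorem~\ref{t1}. In the linearization about $E=F=0$, $N=\mu$, the carrier perturbation decouples and decays. By the spectral theorem for $H$, the field equations split into $2\times2$ systems with growth rates $\Lambda$ given by
\begin{equation}
(\Lambda+1-\mu+ix)(\Lambda+\lambda)=\sigma\lambda .
\end{equation}
Here $x$ runs over the spectrum of $H+\theta_\infty+\alpha\mu$, whose minimum is $X$. A root $\Lambda=-i\omega$ with real $\omega$ requires $L(\omega)=\mu$ and $x=D(\omega)$, that is $x=\pm W(\mu)$. At $x=0$ one root is positive, since $1-\mu<\sigma$. As $x\to\infty$ the real parts tend to $-\lambda$ and $\mu-1$, and the eigenvectors tend to the coordinate axes. Hence there is a growing root for $|x|<W(\mu)$, and decay uniform in $x\ge X$ if $X>W(\mu)$. This proves (a).

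By (\ref{balance}), $\eta\le\alpha\kappa_i$. Equality would require $HA=\varepsilon A$. Then (\ref{nep}) would make $G$ constant wherever $A\neq0$, which is impossible. Therefore
\begin{equation}
\eta<\alpha\kappa_i , \label{upper}
\end{equation}
and $X=D(\omega)+\eta<W(n)+\alpha(\mu-n)$. This proves (b).

For (c), write $A=\sqrt t\,\psi$ with $(\psi_0,\psi)=1$. At $t=0$, $\psi=\psi_0$, $\kappa=-\varepsilon$, the linearization of (\ref{nep}) is $(\phi,\kappa_1)\mapsto(H-\varepsilon)\phi+\kappa_1\psi_0$, with $\phi\perp\psi_0$. It is invertible, so the implicit function theorem gives a smooth branch. Projection on $\psi_0$ yields
\[
\kappa+\varepsilon=(\alpha+i)\,\mu t\int\psi_0^4+O(t^2).
\]
Thus $\eta=\alpha\kappa_i+O(\kappa_i^2)$, and (c) follows from $X=W(\mu-\kappa_i)+\eta$.

\subsection{Radial equations}

From now on $\alpha>2\sqrt2$ and $V$ is a radial trap. Radial solutions of (\ref{nep}) satisfy
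\begin{equation}
rA'=-\int_0^r yqA\,dy ,\qquad w'=w^2-\frac wr+q . \label{int}
\end{equation}
In particular $w/r\to q(0)/2$ as $r\to0$. In real form,
\begin{eqnarray}
u'=u^2-v^2-u/r+\alpha G-V-\kappa_r, \label{u}\\
v'=2uv-v/r+G-\kappa_i . \label{v}
\end{eqnarray}
If $V$ has jumps, equations containing it hold almost everywhere. The function $v$ is always $C^1$ for $r>0$.

\begin{lemma}\label{l1}
Let $\mathrm{Re}\sqrt\kappa>0$ and $0<a<\mathrm{Re}\sqrt\kappa$. There is $a'>0$, locally uniform in $\kappa$, with the following property. If $|q+\kappa|+1/r\le a'$ for $r\ge\rho$, then a nonzero radial $H^2$ solution of (\ref{nep}) has $|w-\sqrt\kappa|\le a$ for $r\ge\rho$.
\end{lemma}

\noindent\emph{Proof.} Regard $q$ as given. The function $\xi=w-\sqrt\kappa$ obeys
\[
\xi'=2\sqrt\kappa\,\xi+\xi^2-(\sqrt\kappa+\xi)/r+q+\kappa .
\]
For small $a'$ we have $|\xi|'>0$ on the circle $|\xi|=a$, so the disc is invariant for decreasing $r$. Solutions started from $\xi=0$ at radii tending to infinity have a subsequential limit that stays in the disc for all $r\ge\rho$. This limit defines an exponentially decaying solution $B$ of the linear equation. The Wronskian $r(AB'-A'B)$ is constant and integrable, hence zero. So $A$ is a multiple of $B$. \hfill$\square$

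\medskip
A fundamental LCS has $\kappa_i>0$. By Lemma~\ref{l1}, $w\to\sqrt\kappa$ and $A$ decays exponentially, so all boundary terms at infinity below vanish. The radial flux $J=rsv$ obeys
\begin{equation}
J'=rs(G-\kappa_i),\qquad J(0)=J(\infty)=0 . \label{J}
\end{equation}
Since $G$ is nonincreasing, tends to zero and has mean $\kappa_i$, we have $G(0)>\kappa_i$, and $J$ first rises and then falls. Hence $v>0$, and by (\ref{sector}) $u>0$, for all $r>0$.

The central identity involves the quantities
\begin{eqnarray}
\delta=\kappa_i-G,\qquad S=\delta+\frac{2v}{r},\qquad T=u^2+v^2-\frac\alpha2S, \nonumber\\
Y=\frac{\alpha G^2}{2\mu}+\frac{\alpha\kappa_i}{2}-\kappa_r-V .
\end{eqnarray}
Using $s'=-2us$ and $G'=-2u(G-G^2/\mu)$, together with (\ref{int}) and (\ref{J}), we find
\begin{eqnarray*}
(r^2s|w|^2)'=2r^2s\left[u(\alpha G-V-\kappa_r)+v(G-\kappa_i)\right],\\
(r^2sS)'=2r^2su\,(2G-G^2/\mu-\kappa_i).
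\end{eqnarray*}
Consequently
\begin{equation}
(r^2sT)'=2r^2sf,\qquad f=uY+v(G-\kappa_i). \label{poh}
\end{equation}
The function $r^2sT$ vanishes at $0$ and at $\infty$, and $Y$ is nonincreasing in $r$.

\subsection{The sector estimate}

\begin{lemma}\label{l2}
Suppose that a fundamental LCS has $v\le u/b$ everywhere, with $b>0$. Then
\begin{eqnarray}
u^2\ge c_bS & \mbox{where }\delta>0, \label{outer}\\
u^2+v^2\ge(\alpha/2-1/b)\,S\qquad & \mbox{where }\delta\le0, \label{inner}
\end{eqnarray}
with $c_b=\min\{\alpha/2-1/b,\ \alpha b^2/(2+2b^2)\}$.
\end{lemma}

\noindent\emph{Proof.} Fix $r$, and let $\delta$, $S$, $T$ denote values at $r$. Integration by parts gives
\begin{eqnarray*}
\nu_-:=\int_0^r2y^2su\,dy=2\int_0^rys\,dy-r^2s,\\
\nu_+:=\int_r^\infty2y^2su\,dy=2\int_r^\infty ys\,dy+r^2s .
\end{eqnarray*}

Let $\delta>0$. By (\ref{J}) and the monotonicity of $G$ we have $\delta\int_r^\infty ys\,dy\le J(r)$, so $\delta\nu_+\le r^2sS$. On $(0,r)$ we have $f\ge u[Y(r)-\delta/b]$.

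If $Y(r)\ge\delta/b$, integrating (\ref{poh}) over $(0,r)$ gives $T\ge0$. Since $u^2+v^2\le(1+b^{-2})u^2$, this implies (\ref{outer}).

If $Y(r)<\delta/b$, then on $(r,\infty)$
\[
2y^2sf\le2y^2su\,\delta/b+(J^2)'/s .
\]
There $(J^2)'\le0$ and $s\le s(r)$. Integration over $(r,\infty)$ therefore gives
\[
-r^2sT\le\delta\nu_+/b-J(r)^2/s(r)\le r^2s\,(S/b-v^2).
\]
This says that $u^2\ge(\alpha/2-1/b)S$, which again implies (\ref{outer}).

Now let $\delta\le0$. Then $|\delta|\int_0^rys\,dy\le J(r)$, so $0\le|\delta|\nu_-\le r^2sS$. On $(r,\infty)$ we have $f\le u[Y(r)+|\delta|/b]$. If $Y(r)\le-|\delta|/b$, integration over $(r,\infty)$ gives $T\ge0$. Otherwise $f\ge-u|\delta|/b$ on $(0,r)$, and integration there gives $T\ge-S/b$. Since $S\ge0$, both cases imply (\ref{inner}). \hfill$\square$

\medskip
The next lemma shows that the sector condition implies a strictly stronger version of itself. This is what prevents a branch from ever violating it.

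\begin{lemma}\label{l3}
Every fundamental LCS has $v\le u/\beta$ everywhere, and $u^2\ge\beta\delta/2$ where $\delta>0$.
\end{lemma}

\noindent\emph{Proof.} Let $b=\inf u/v\ge\sqrt2$, and suppose $b<\beta$. Then $b+2/b<\alpha$, and so $c_b>b/2$.

As $r\to0$,
\[
\frac uv\to\alpha+\frac{\alpha\kappa_i-\kappa_r-V(0)}{G(0)-\kappa_i}>\alpha ,
\]
because $\alpha\kappa_i-\kappa_r>V(0)$ by (\ref{balance}). As $r\to\infty$, we have $w\to u_\infty+iv_\infty=\sqrt\kappa$ and $S\to\kappa_i=2u_\infty v_\infty$. So (\ref{outer}) gives $u_\infty/v_\infty\ge2c_b>b$. The infimum is therefore attained at some $r_0\in(0,\infty)$.

We claim that $v'(r_0)>0$. If not, (\ref{v}) with $u=bv$ gives $\delta+v/r\ge2bv^2$ at $r_0$. If $\delta>0$, then $S\ge2bv^2$, and (\ref{outer}) gives $b^2v^2\ge2bc_bv^2>b^2v^2$. If $\delta\le0$, then $S\ge4bv^2$, and (\ref{inner}) gives $(1+b^2)v^2>2b^2v^2$. Both are impossible, which proves the claim.

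The function $z=u-bv$ is nonnegative and vanishes at $r_0$. By (\ref{u}) and (\ref{v}),
\[
z'+(1/r-z)z=\Theta:=(\alpha-b)G-V-\kappa_r+b\kappa_i-(1+b^2)v^2 .
\]
Since $v'(r_0)>0$, the function $\Theta$ is strictly decreasing near $r_0$. Thus either $\Theta>0$ just to the left of $r_0$, or $\Theta<0$ just to the right. Multiplying by a positive integrating factor and integrating from $r_0$ shows that $z<0$ on that side, a contradiction.

Hence $b\ge\beta$. The second statement is (\ref{outer}) with $c_\beta=\beta/2$ and $S\ge\delta$. \hfill$\square$

\medskip
One consequence is the bound
\begin{equation}
2\beta v^2\le\kappa_i+v/r\qquad\mbox{for all }r>0. \label{vbound}
\end{equation}
Indeed, $v'\ge2\beta v^2-v/r-\kappa_i$. If the right-hand side were positive at some radius, it would remain positive, and $v$ would blow up at a finite radius.

\subsection{The frequency shift}

\begin{lemma}\label{l4}
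Every fundamental LCS has $\eta>\beta\kappa_i/2$.
\end{lemma}

\noindent\emph{Proof.} We compare the soliton with the linear mode of the trap. In two dimensions every nonzero attractive well binds \cite{simon}, so $\varepsilon<0$ if $V\not\equiv0$. In that case put $u_0=-\psi_0'/\psi_0$. If $V\equiv0$, put $u_0=0$.

In both cases $u_0'=P-u_0/r$, with $P=u_0^2+\varepsilon-V$. We have $P\ge0$. This is trivial for $V\equiv0$. Otherwise it holds because $\psi_0'^2+(\varepsilon-V)\psi_0^2$ is nonincreasing and tends to zero.

For $d=u-u_0$, equations (\ref{u}) and (\ref{poh}) give
\begin{eqnarray}
d'=(u+u_0-1/r)\,d+\alpha G-v^2-\eta , \label{d}\\
\frac{[r^2s(T-u_0^2)]'}{2r^2s}=u\left(\frac{\alpha G^2}{2\mu}+\frac{\alpha\kappa_i}2-\eta\right)+v(G-\kappa_i)+Pd . \label{cmp}
\end{eqnarray}
Suppose that $\eta\le\beta\kappa_i/2$. Since $v\le u/\beta$ and $\alpha/2-1/\beta=\beta/2$, the right-hand side of (\ref{cmp}) is positive wherever $d\ge0$. Moreover $d/r\to(\alpha G(0)-\eta)/2>0$ as $r\to0$.

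The function $r^2s(T-u_0^2)$ vanishes at both ends, so it cannot increase strictly throughout. Hence $d$ has a first zero $r_1>0$, and $T>u_0^2=u^2$ there. This means that
\[
2v^2>\alpha(\kappa_i-G)+2\alpha v/r_1 .
\]
Also $d'(r_1)\le0$, so (\ref{d}) gives $v^2\ge\alpha G-\eta$. Adding these inequalities and using (\ref{vbound}), we obtain
\[
3v^2>\alpha\kappa_i-\eta+\frac{2\alpha v}{r_1}\ge\frac\alpha2\left(\kappa_i+\frac v{r_1}\right)\ge\alpha\beta v^2 .
\]
This is impossible, since $\alpha\beta=\beta^2+2>4$. \hfill$\square$

\medskip
Lemmas~\ref{l3} and \ref{l4}, together with (\ref{upper}) and $\delta=N-n$, prove Theorem~\ref{t2}(b).

\subsection{Uniform localization}

\begin{lemma}\label{l5}
Fix $k<\mu$ and $V_*>0$. Over all radial traps with $V(0)\ge-V_*$ and all their fundamental LCS with $\kappa_i\le k$, the values $\kappa$ and $A(0)$ are bounded, and $A(r)\to0$ uniformly as $r\to\infty$. The profiles form a relatively compact set in the uniform norm.
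\end{lemma}

\noindent\emph{Proof.} By (\ref{wedge}), $0<\kappa_r<\alpha\mu+V_*$. So $\kappa$ and $q$ are bounded.

Choose $k'\in(k,\mu)$, and let $s_2$ be the intensity at which $G=k'$. As long as $s\ge s_2$, we have $v'+v/r\ge2\beta v^2+k'-k$. The positive function $Z=\exp(-2\beta\int_0^rv\,dy)$ then obeys $\nabla^2Z+2\beta(k'-k)Z\le0$. Sturm comparison with the Bessel function of order zero shows that $s<s_2$ for
\[
r\ge\rho_2:=2.41/\sqrt{2\beta(k'-k)} .
\]

Suppose that $A(0)\to\infty$ along a sequence. By (\ref{int}), a subsequence of $A/A(0)$ converges locally in $C^1$ to a solution of a linear equation with bounded coefficient. The limit equals $1$ at the origin and vanishes for $r\ge\rho_2$, contradicting uniqueness. So $A(0)$ is bounded.

It remains to exclude long plateaus. Let $\bar G=s^{-1}\int_0^sG(s')\,ds'$, which is smaller than $G$. The function
\[
\mathcal{E}=s\,(u^2+\alpha\bar G-\kappa_r-V)
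\]
satisfies $d\mathcal{E}=-2s(u^2/r+uv^2)\,dr-s\,dV\le0$ and tends to zero. Hence $\mathcal{E}\ge0$, and (\ref{u}) gives
\[
u'+u/r+v^2\ge\alpha(G-\bar G).
\]
Fix $s_1\in(0,s_2)$, and let $m>0$ be the minimum of $\alpha(G-\bar G)$ for $s_1\le s\le s_2$. For $r\ge\max(1,\rho_2)$, and as long as $s\ge s_1$, we have $u'\ge m-u-u^2$. Let $u_1>0$ solve $u_1+u_1^2=m/2$. Then $u$ reaches $u_1$ within a unit distance and stays at or above it. So $s$ falls to $s_1$ within a further distance $\ln(s_2/s_1)/(2u_1)$.

This proves uniform decay. Local equicontinuity follows from (\ref{int}), and compactness from the Arzel\`a--Ascoli theorem. \hfill$\square$

\subsection{Continuation from the switch-on point}\label{s:cont}

Let $V\not\equiv0$ and fix $k\in(0,\mu)$. Write $A=\sqrt t\,\psi$. For $t\ge0$ and $\mathrm{Re}\,\kappa>0$, consider
\begin{equation}
\psi=(\kappa-\nabla^2)^{-1}\left[\left((\alpha+i)G(t|\psi|^2)-V\right)\psi\right],\qquad\psi(0)=1, \label{fix}
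\end{equation}
with $\psi$ in the space of radial $H^2$ functions. Writing the second equation as $\kappa=\kappa+1-\psi(0)$ makes this a fixed-point problem for $(\psi,\kappa)$.

The map is continuous, and it is compact on bounded sets on which $\mathrm{Re}\,\kappa$ is bounded away from zero. Indeed, a bounded sequence of radial $H^2$ functions decays uniformly \cite{strauss}, so it has a uniformly convergent subsequence. The multiplier of $\psi$ tends uniformly to zero at infinity, so the bracket in (\ref{fix}) converges in $L^2$.

At $t=0$ there is the solution $p_0$ with $\psi=\psi_0/\psi_0(0)$ and $\kappa=-\varepsilon$. Its linearization is invertible, because $\varepsilon$ is a simple isolated eigenvalue. Let $\mathcal{C}$ be the connected component of the solution set of (\ref{fix}) that contains $p_0$. We use the continuation principle of Leray and Schauder \cite{leray,rabinowitz}: for a compact fixed-point problem with parameter $t\ge0$, the component through a nondegenerate solution at $t=0$ is either noncompact or contains a second solution at $t=0$.

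We show that $\psi$ satisfies (\ref{sector}) at every point of $\mathcal{C}$. It does at $p_0$. There $v=0$, and $u>0$ because $(r\psi_0')'=r(V-\varepsilon)\psi_0$ changes sign once, from negative to positive. The condition is clearly closed.

To see that it is also open, take a solution satisfying it. Either $t>0$ and it is a fundamental LCS, or $t=0$ and it is a nodeless eigenfunction, hence $p_0$. In both cases
\[
0\le v\le u/\beta,\qquad u>0\ \mbox{ for }r>0,\qquad\mathrm{Re}\,q(0)>0 .
\]
Since $\beta>\sqrt2$, the limit $\sqrt\kappa$ of $w$ lies in the open sector $\sqrt2\,|\mathrm{Im}\,w|<\mathrm{Re}\,w$. By Lemma~\ref{l1}, there is a radius $\rho$ such that all nearby solutions have $w$ in this sector for $r\ge\rho$. On $[0,\rho]$, the values of $w/r$ form a compact subset of the open sector. By (\ref{int}) they depend continuously on the solution, uniformly in $r$. So the condition is open, and it holds on all of $\mathcal{C}$.

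It follows that $p_0$ is the only point of $\mathcal{C}$ with $t=0$. Hence $\mathcal{C}$ is noncompact, and all its other points give fundamental LCS.

On the other hand, the part of $\mathcal{C}$ with $\kappa_i\le k$ is compact. There $t$ and $\kappa$ are bounded by Lemma~\ref{l5}, and $\kappa_r\ge-\varepsilon>0$ by (\ref{wedge}). Lemmas~\ref{l5} and \ref{l1} bound $u$ from below by a positive constant beyond a fixed radius. Since $|\psi|\le1$, the functions $\psi$ are bounded in $L^2$, and by the equation in $H^2$. Compactness then follows from (\ref{fix}).

Thus $\mathcal{C}$ contains points with $\kappa_i>k$. The component of $p_0$ in its compact part $\kappa_i\le k$ must reach $\kappa_i=k$, since otherwise $\mathcal{C}$ could be separated. We have obtained a compact connected set $\Gamma$ of pairs $(A,\kappa)$ with $0\le\kappa_i\le k$. It contains $(0,-\varepsilon)$ and a point with $\kappa_i=k$, and all its points other than $(0,-\varepsilon)$ are fundamental LCS.

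\subsection{Homogeneous limit and soliton shape}\label{s:hom}

Consider a sequence of fundamental LCS in traps $V_j$ as in Theorem~\ref{t3}, whose mean depletions converge to a value in $(0,\mu)$. By Lemma~\ref{l5}, along a subsequence $A_j\to A$ uniformly and $\kappa_j+V_j(0)\to\kappa$. By (\ref{int}), the convergence is locally $C^1$, and $A$ solves (\ref{nep}) with $V\equiv0$ and satisfies (\ref{sector}).

The limit is nonzero, because $G(0)\ge\kappa_i>0$. Beyond a radius independent of $j$, the quantity $\delta$ is bounded below by a positive constant. Lemma~\ref{l3} then gives exponential decay, uniformly in $j$. So $A$ is a fundamental LCS of the homogeneous laser, and $A_j\to A$ in $L^2$. In view of (\ref{filter}), this proves Theorem~\ref{t3}.

We can now construct $\Gamma$ for $V\equiv0$. Let $V_j=-1/j$ for $r<1$ and $V_j=0$ otherwise, with the sets $\Gamma_j$ from Section~\ref{s:cont}. By Lemma~\ref{l5} they lie in one compact metric space. A subsequence therefore converges in the Hausdorff metric to a compact connected set $\Gamma$. It contains $(0,0)$ and a point with $\kappa_i=k$. Its points with $\kappa_i>0$ are fundamental LCS by the argument just given.

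At a point with $\kappa_i=0$, the bounds (\ref{wedge}) force $\kappa=0$. If $A$ were nonzero there, it would have no zeros and would satisfy $u\ge\beta v\ge0$. By (\ref{v}),
\[
(rv)'\ge2\beta(rv)^2/r+rG ,
\]
so $rv$ would blow up at a finite radius. Hence $(0,0)$ is the only such point, and $\Gamma$ has the same properties as in a trap.

This branch also limits the lower constant in (\ref{wedge}). Integrating (\ref{poh}) over all $r$ gives
\[
\int_0^\infty2r^2suY\,dr=-\int_0^\infty\frac{(J^2)'}{s}\,dr=\int_0^\infty 2r^2suv^2\,dr>0 .
\]
Integration by parts gives $\int r^2su\,dr=\int rs\,dr$ and
\[
\int r^2suG^2\,dr\le\int rsG^2\,dr\le G(0)\,\kappa_i\int rs\,dr .
\]
For $V\equiv0$ it follows that $\eta<(\alpha/2)[1+G(0)/\mu]\,\kappa_i$. Since $G(0)\to0$ at the end point of $\Gamma$, no constant larger than $\alpha/2$ can replace $\beta/2$.

\subsection{Coupling to the filter}

Take $\Gamma$ with $k=\mu-1+\sigma$. To each $(A,\kappa)\in\Gamma$ assign
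\[
n=\mu-\kappa_i,\qquad\omega=\pm\lambda\sqrt{\frac{\sigma}{1-n}-1},\qquad X=D(\omega)+\kappa_r+\varepsilon .
\]
Then (\ref{filter}) holds, so these are solutions of the full model (\ref{model}). The two signs give two continuous images of $\Gamma$, which meet at $\omega=0$. Their union is the set required in Theorem~\ref{t2}(a).

Finally, let $W(\mu)<X_0\le\Omega_{\beta/2}(\mu)$. Let $n_*$ be a maximizer in the definition of $\Omega_{\beta/2}$, so that $n_*<\mu$. Let $\omega_*\ge0$ solve $L(\omega_*)=n_*$. By (\ref{wedge}), every point of the branch with $\omega=\omega_*$ has $X>X_0$.

Suppose that no point of the branch had $\omega>\omega_*$ and $X=X_0$. Then the subset $\{\omega>\omega_*,\ X<X_0\}$ would be both open and closed in the branch. It would contain one end point but not the other, contradicting connectedness. The same argument applies to $\omega<\omega_*$. So there are two fundamental LCS with $X=X_0$ and different frequencies. The off state is stable there by Theorem~\ref{t1}(a), which completes the proof of Theorem~\ref{t2}.

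\section{Conclusion}

We have proved that the class-B model of a VCSEL with frequency-selective feedback has two-dimensional fundamental LCS for every $\alpha>2\sqrt2$, with or without a radial trap. The trap mode that appears at spontaneous switch-on is connected to solitons of finite amplitude. Its switch-on detuning is $W(\mu)$, and the end of the existence range obeys the bounds (\ref{window}), in which the trap enters only through the ground-state energy contained in $X$. In wide or shallow traps the solitons approach those of the homogeneous laser. The mechanism inferred in \cite{source} from particular one-dimensional simulations is thereby established, at the level of stationary states, in two dimensions and for all radial traps.

Several questions remain open. We have not shown that the branch is a smooth curve, or which parts of it are dynamically stable; for the homogeneous laser this is known numerically \cite{paulau10,paulau11}. The restriction $\alpha>2\sqrt2$ comes from Lemma~\ref{l3} and need not be a physical limit. For traps without rotational symmetry only Theorem~\ref{t1} applies. Vortex solitons lie outside the sector condition. Since the first linear instability in a trap is nodeless when $X$ decreases through $W(\mu)$, the direct switch-on to a vortex seen at low temperature \cite{source} cannot be explained in this model by selection of the first unstable mode.

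\end{document}
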